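\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Tridiagonalization in arbitrary rank]{Tridiagonalization on the simplex and the Racah--Wilson algebra of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tridiagonalization of the hypergeometric operator is extended to any number $n$ of variables. It is shown to embed the Racah--Wilson algebra of rank $n$, with two central generators fixed, in the Jacobi algebra of rank $n$. This holds for the abstract algebras and for every specialization of their parameters. In the differential realization, the image is the intersection of two Jacobi algebras. A converse is also proved, with no bound on the order of the operators: for $n\geq2$, the commutativity relations of the Racah--Wilson algebra already force the tridiagonalization formula. Tratnik's Wilson polynomials and the degenerate case of Hahn type are discussed.
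\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to carry the tridiagonalization of the hypergeometric operator over to several variables, and to decide whether anything else could take its place. The method is due to Ismail and Koelink \cite{IK}. Its algebraic content was found by Genest, Ismail, Vinet and Zhedanov \cite{GIVZ}. They showed that if $L$ is the hypergeometric operator and $X$ is multiplication by $x$, then $L$ and $\tau_1XL+\tau_2LX+\tau_3X+\tau_0$ obey the relations of the Racah--Wilson algebra. This algebra is thereby realized inside the Jacobi algebra generated by $L$ and $X$. It was later observed in \cite{GVZ2} that only two families of bilinear expressions in $L$ and $X$ lead to the Racah--Wilson relations.

The Racah--Wilson algebra has been defined in every rank \cite{DGVV,CGPV}, and it has differential models obtained from $\slt$ by reducing the number of variables \cite{GVZ1,DIV}. The Jacobi algebra of rank two was introduced in \cite{CTVZ} and described in terms of $\slt$ in \cite{CLMTVZ}. The work closest to ours is that of Cramp\'e, Post and Vinet \cite{CPV}. In the differential model on the triangle, they tridiagonalize two coordinates, verify the relations of the Racah algebra of rank two, and obtain the bivariate Tratnik polynomials. They list the extension to more variables among the directions left open. Both \cite{GIVZ} and \cite{CPV} establish identities between particular differential operators, and neither determines the kernel or the image of the resulting map.

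We prove the following for every rank $n$ and for all complex values of the parameters.
\begin{itemize}
\item Tridiagonalization defines a homomorphism of abstract algebras from the Racah--Wilson algebra to the Jacobi algebra. Its kernel only fixes two central generators, and specializing the others creates no further relation (Theorem \ref{thm:embed}).
\item The image of the differential realization is the intersection of two Jacobi algebras exchanged by an inversion of the variables (Theorem \ref{thm:image}).
\item Up to one symmetry, tridiagonalization is the only nontrivial way to complete the Jacobi operators to a realization of the Racah--Wilson algebra by differential operators with rational coefficients, of whatever order (Theorems \ref{thm:unique} and \ref{thm:rankone}, Corollary \ref{cor:unique}).
\end{itemize}

The paper is organized as follows. Section 2 presents the Jacobi algebra of rank $n$ and the tridiagonalized operators. The embedding and its image are obtained in Section 3, and the converse in Section 4. In Section 5, Koornwinder's integral \cite{K} is extended to Tratnik's Wilson polynomials in $n$ variables. Section 6 treats the degenerate case, and uses it to show that the converse fails if the Jacobi operators are not prescribed.

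\section{Tridiagonalization procedure on the simplex}
In this section, the Jacobi algebra of rank $n$ is defined by generators and relations and is identified with an algebra of differential operators. Throughout, $n\geq1$ and $m=n+1$, and the indices $i,j,k$ run over $1,\dots,m$ unless another range is given. Braces denote the Poisson bracket of principal symbols.

\subsection{The Jacobi algebra of rank $n$}
Let $\fJ_n$ be the complex algebra with generators $L,X_1,\dots,X_m$ and the following relations. With the notation
\[
H_i=\tfrac12[L,X_i],\qquad G_i=[L,H_i]+X_iL,\qquad K_i=G_i+LX_i,
\]
we require
\begin{equation}\label{Jrel}
\begin{gathered}
\textstyle\sum_iX_i=1,\qquad [X_i,X_j]=[H_i,H_j]=0,\\
[H_i,X_j]=X_i(\delta_{ij}-X_j),\qquad [L,K_i]=0.
\end{gathered}
\end{equation}
It follows that $\sum_iH_i=0$, $\sum_iG_i=L$ and
\begin{equation}\label{adL}
[L,X_i]=2H_i,\qquad [L,H_i]=G_i-X_iL,\qquad [L,G_i]=-2LH_i.
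\end{equation}
Put $Y=\delta_{ij}-X_j$. Applying $\ad L$ three times in succession to $[H_i,X_j]=X_iY$ gives
\begin{equation}\label{closed}
[G_i,X_j]=2H_iY,\qquad [G_i,H_j]=YG_i,\qquad [G_i,G_j]=2(G_jH_i-G_iH_j).
\end{equation}
Introduce the elements
\[
\Omega_i=H_i^2-H_i-X_iG_i,\qquad \Omega_{ij}=2H_iH_j-X_iG_j-X_jG_i\quad(i\neq j).
\]
Each $\Omega_i$ is central. Indeed, $[H_i^2,X_j]=2X_iH_iY+X_iY$ gives $[\Omega_i,X_j]=0$, and
\[
[L,\Omega_i]=[G_i,H_i]-[H_i,X_i]L+(X_i-1)[L,H_i]=0.
\]
Summation gives
\begin{equation}\label{sums}
\sum_i\Omega_i+\sum_{i<j}\Omega_{ij}=-L,\qquad 2\Omega_i+\sum_{j\neq i}\Omega_{ij}=-K_i.
\end{equation}
For $n=1$, the element $K_1-L=\Omega_2-\Omega_1$ is central. Fixing its value and shifting $L$ by a constant gives the quadratic Jacobi algebra of \cite{GIVZ}.

\subsection{Realization on the simplex}
Let $s_1,\dots,s_m\in\C$, $s=\sum_is_i$ and $c_i=s_i(s_i-1)$. The operators
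\begin{equation}\label{BG}
E_i=y_i,\qquad D_i=y_i\pd_{y_i}+s_i,\qquad F_i=y_i\pd_{y_i}^2+2s_i\pd_{y_i}
\end{equation}
form the Barut--Girardello model of $m$ commuting copies of $\slt$. The relations are $[D,E]=E$, $[D,F]=-F$, $[F,E]=2D$, and the Casimir element $D^2-D-EF$ of the $i$th copy acts as $c_i$.

Let $\Sigma$ be the hyperplane $x_1+\dots+x_m=1$ and let $r=y_1+\dots+y_m$. We identify a locally defined function $f$ on $\Sigma$ with the homogeneous function $\widehat f=r^{-s}f(y/r)$, which is annihilated by $\sum_iD_i$. On such functions, set
\begin{equation}\label{real}
X_i=y_i/r,\qquad H_i=D_i,\qquad G_i=rF_i,\qquad L=r\textstyle\sum_iF_i.
\end{equation}
The chain rule gives $[D_i,X_j]=X_iY$ and $[rF_i,X_j]=2D_iY$. The $\slt$ relations give $[rF_i,D_j]=YrF_i$ and $[rF_i,rF_j]=2r(F_jD_i-F_iD_j)$. Summing the last three identities over $i$ yields \eqref{adL}. Hence \eqref{real} defines a representation $\pi$ of $\fJ_n$ by differential operators on $\Sigma$. We denote its image by $\cJ$ and usually omit $\pi$.

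In this representation $\Omega_i=c_i$ and $\Omega_{ij}=2s_is_j-L_{ij}$, where
\[
L_{ij}=x_ix_j(\pd_i-\pd_j)^2+2(s_ix_j-s_jx_i)(\pd_i-\pd_j)
\]
are the Jacobi operators of the simplex \cite{I}. Thus $L=\sum_{i<j}L_{ij}-s(s-1)$. For $n=1$, $L_{12}$ is the hypergeometric operator with parameters $2s_1-1$ and $2s_2-1$. For $n=2$, $\cJ$ is the algebra of operators of \cite{CTVZ}.

A covector of $\Sigma$ at $x$ is written $\eta\in\C^m$ with $\sum_ix_i\eta_i=0$. The principal symbols of $X_i,H_i,G_i,L$ are
\[
x_i,\qquad h_i=x_i\eta_i,\qquad g_i=x_i\eta_i^2,\qquad l=\textstyle\sum_ig_i.
\]
Let $\cS$ be the commutative algebra with generators $x_i,h_i,g_i$ of degrees $0,1,2$ and relations $\sum x_i=1$, $\sum h_i=0$, $h_i^2=x_ig_i$.

\begin{proposition}\label{prop:J}
The kernel of $\pi$ is generated by the $\Omega_i-c_i$, and the principal symbols of $\cJ$ are the homogeneous elements of $\cS$. An element of $\fJ_n$ that is annihilated by $\pi$ for all $s_1,\dots,s_m$ is zero.
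\end{proposition}

\begin{proof}
The product of $m$ cones $h_i^2=x_ig_i$ is an integral scheme. The map
\[
(x_i,h_i,g_i)\mapsto\big(ex_i,\;h_i+ux_i,\;e^{-1}(g_i+2uh_i+u^2x_i)\big),\qquad e\in\C^*,\ u\in\C,
\]
identifies $\operatorname{Spec}\cS\times\C^*\times\C$ with its open subset $\sum x_i\neq0$. So $\cS$ is a domain. It therefore embeds in its localization at $x_1\cdots x_m$, which is the ring of functions of $(x,\eta)$ on the set where $x_1\cdots x_m\neq0$.

Filter $\fJ_n$ by giving $X_i,H_i,G_i$ the degrees $0,1,2$. By \eqref{Jrel} and \eqref{closed}, the associated graded algebra is commutative. The relation $h_i^2=x_ig_i$ is the leading term of $\Omega_i$. By induction on the degree, $\fJ_n$ is spanned over $\C[\Omega_1,\dots,\Omega_m]$ by lifts of a homogeneous basis of $\cS$. Under every $\pi$, these lifts have linearly independent principal symbols. All three statements follow.
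\end{proof}

In particular, \eqref{Jrel} and $\Omega_i=c_i$ form a complete set of relations for $\cJ$.

\subsection{Tridiagonalization of $L$}
Let $\tau_1,\tau_2,\tau_3\in\C$ with $\tau_1+\tau_2=1$. We tridiagonalize $L$ with every coordinate, using the same parameters each time:
\begin{equation}\label{M}
M_i=\tau_1X_iL+\tau_2LX_i+\tau_3X_i=X_iL+2\tau_2H_i+\tau_3X_i.
\end{equation}
When all $s_i>0$, the eigenspaces of $L$ on polynomials are the spaces of orthogonal polynomials of a given total degree for the weight $\prod x_i^{2s_i-1}$ \cite{DX}. The $M_i$ are block tridiagonal with respect to them. We shall also need
\begin{equation}\label{Mdual}
K_i-M_i=G_i+2\tau_1H_i-\tau_3X_i.
\end{equation}

\section{Tridiagonalization and the Racah--Wilson algebra}
This section shows that the $\Omega_{ij}$ and the $M_i$ satisfy exactly the relations of the Racah--Wilson algebra, and describes the algebra that they generate.

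\subsection{The Racah--Wilson algebra of rank $n$}
Let $\fR_n$ be the centralizer of the diagonal $\slt$ in $U(\slt)^{\otimes(n+2)}$, with the factors labelled $0,1,\dots,m$. For a set $A$ of labels, let $C_A$ be the Casimir element of the diagonal $\slt$ in the corresponding factors. Put
\[
P_{ab}=C_{\{a,b\}}-C_a-C_b=2D_aD_b-E_aF_b-E_bF_a.
\]
It is proved in \cite{CGPV} that the $C_a$ and $P_{ab}$ generate $\fR_n$, and that $\fR_n$ is the special Racah algebra, that is, the algebra of \cite{DGVV} with its Casimir relations imposed. Among its relations are
\begin{equation}\label{Rrel}
[P_{bc},[P_{ab},P_{bc}]]=2P_{ac}(P_{bc}+2C_b)-2(P_{bc}+2C_c)P_{ab}
\end{equation}
for distinct $a,b,c$. We add a label $\infty$ by setting
\[
C_\infty=C_{\{0,\dots,m\}},\qquad P_{a\infty}=-2C_a-\sum_{0\leq b\leq m,\ b\neq a}P_{ab}.
\]
The permutations of $I=\{0,1,\dots,m,\infty\}$ then act on $\fR_n$ by automorphisms (see \cite{CFR} for $n=2$). Indeed, let $\mathcal U=U(\slt)^{\otimes I}$ and let $\mathfrak g$ be its diagonal $\slt$. The PBW theorem gives $\mathcal U=U(\slt)^{\otimes(n+2)}\oplus\mathcal U\mathfrak g$, so that $\fR_n\cong(\mathcal U/\mathcal U\mathfrak g)^{\mathfrak g}$. Thus \eqref{Rrel} holds for all distinct $a,b,c\in I$.

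\subsection{Connection with the Racah problem}
We use a reduction of the kind performed in \cite{GVZ1,DIV}, with a complex degree of homogeneity. Add to \eqref{BG} a variable $y_0$ with parameter $s_0$. Choose $s_\infty\in\C$ and put $c_a=s_a(s_a-1)$ for all $a\in I$. The algebra $\fR_n$ commutes with $\sum_{a=0}^mD_a$ and with $\sum_{a=0}^mE_a=y_0+r$. It therefore acts on the homogeneous functions on which $\sum_{a=0}^mD_a=s_\infty$, taken modulo multiples of $y_0+r$. Restriction to $y_0=-1$, $r=1$ identifies these classes with the functions on $\Sigma$. We call the resulting representation $\rho$ and its image $\cR$.

A function $f$ on $\Sigma$ is represented by $r^N\widehat f$, where $N=s_\infty-s_0$. This representative does not depend on $y_0$, so $P_{0i}$ acts on it as $2s_0D_i+rF_i$. One has
\begin{equation}\label{conj}
r^{-N}D_ir^N=H_i+NX_i,\qquad r^{-N}(rF_i)r^N=G_i+2NH_i+N(N-1)X_i,
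\end{equation}
and $N(N-1+2s_0)=c_\infty-c_0$. Consequently
\[
\rho(C_a)=c_a,\qquad \rho(P_{ij})=\Omega_{ij},\qquad \rho(P_{0i})=G_i+2s_\infty H_i+(c_\infty-c_0)X_i.
\]
Comparison with \eqref{sums} and \eqref{Mdual} gives
\begin{equation}\label{key}
\rho(P_{i\infty})=M_i,\qquad\text{with}\quad \tau_1=s_\infty,\quad \tau_3=c_0-c_\infty.
\end{equation}

We next compute the symbols of $\rho$. Write a point $S\in\slt^*$ as the triple of its values on $E,D,F$, and let $(S,S)$ be the quadratic form $D^2-EF$. Let $\cV$ be the scheme of tuples $(S_a)_{a\in I}$ with $(S_a,S_a)=0$ and $\sum_aS_a=0$. For the PBW filtration, $\operatorname{gr}\fR_n$ is the ring of $SL_2$-invariant polynomials in $S_0,\dots,S_m$. Since $SL_2$ is reductive, its quotient by the leading terms of the $C_a$, $a\in I$, is $\C[\cV]^{SL_2}$.

An invariant element is a sum of monomials containing as many $E$'s as $F$'s. An element of degree $d$ therefore acts by an operator of order at most $d$. The symbol of order $d$ is the value of its leading term at
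\begin{equation}\label{slice}
S_0=(-1,0,0),\qquad S_i=(x_i,h_i,g_i),\qquad S_\infty=(0,0,-l).
\end{equation}

\begin{lemma}\label{lem:V}
The scheme $\cV$ is an integral complete intersection, and evaluation at \eqref{slice} maps $\C[\cV]^{SL_2}$ injectively onto a subalgebra $\cS_0$ of $\cS$.
\end{lemma}

\begin{proof}
Let $\nu=n+3\geq4$. As $\cV$ is defined by $\nu+3$ equations in $3\nu$ variables, its components have dimension at least $2\nu-3$. Consider the stratum on which $z$ of the vectors vanish and the others lie on exactly $q$ distinct lines. Up to three distinct null lines are linearly independent, so this stratum has dimension at most
\begin{equation}\label{dim}
q+(\nu-z)-\min(q,3).
\end{equation}
This is less than $2\nu-3$ unless $q=\nu$. Hence $\cV$ is a complete intersection, and the stratum $q=\nu$ is dense. On that stratum $\cV$ is smooth, because the tangent planes $S_a^\perp$ to the null cone span $\slt^*$. Being Cohen--Macaulay and generically reduced, $\cV$ is reduced.

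Two independent null vectors $S_0,S_\infty$ can be brought by $SL_2$ to the form \eqref{slice}. The $SL_2$-translates of the irreducible set \eqref{slice} are thus dense in $\cV$. This proves irreducibility and injectivity.
\end{proof}

\subsection{The embedding}
\begin{theorem}\label{thm:embed}
Let $n\geq1$ and $\tau_1+\tau_2=1$. There is a unique homomorphism $\phi:\fR_n\to\fJ_n$ such that
\[
C_i\mapsto\Omega_i,\quad P_{ij}\mapsto\Omega_{ij},\quad P_{i\infty}\mapsto M_i,\quad C_\infty\mapsto-\tau_1\tau_2,\quad C_0\mapsto\tau_3-\tau_1\tau_2.
\]
Its kernel is generated by $C_\infty+\tau_1\tau_2$ and $C_0-\tau_3+\tau_1\tau_2$. For all $s_1,\dots,s_m\in\C$, the kernel of $\pi\phi$ is generated by these two elements and the $C_i-c_i$.
\end{theorem}

\begin{proof}
Take $s_\infty=\tau_1$ and choose $s_0$ with $c_0=\tau_3-\tau_1\tau_2$. The listed elements generate $\fR_n$. By \eqref{key}, a relation among them, evaluated on the proposed images, is annihilated by $\pi$ for all $s_1,\dots,s_m$. It vanishes in $\fJ_n$ by Proposition \ref{prop:J}. So $\phi$ exists and $\pi\phi=\rho$.

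Let $b_\beta\in\fR_n$ be lifts of a homogeneous basis of $\C[\cV]^{SL_2}$. By induction on the degree, every element of $\fR_n$ has the form $\sum_\beta p_\beta(C_0,\dots,C_\infty)\,b_\beta$ with polynomials $p_\beta$. By Lemma \ref{lem:V}, the $\rho(b_\beta)$ have linearly independent principal symbols. The element thus lies in $\ker\rho$ exactly when all $p_\beta(c_0,\dots,c_\infty)$ vanish. It lies in $\ker\phi$ exactly when this happens for all $c_1,\dots,c_m$.
\end{proof}

Every value of $(c_a)_{a\in I}$ occurs. Hence every quotient of $\fR_n$ obtained by fixing the $n+3$ central generators embeds in a Jacobi algebra. The proof also shows that the principal symbols of $\cR$ are the homogeneous elements of $\cS_0$.

\subsection{Duality and the image}
It was noticed in \cite{GIVZ} that $x\to1/x$ exchanges the hypergeometric operator with its tridiagonalization. This duality determines the image. The algebra $\cJ$ is generated by $\cR$ and the $x_i$. Let $\cJ'$ be the algebra generated by $\cR$ and the functions
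\[
x_0'=1/x_1,\qquad x_j'=-x_j/x_1\quad(j\geq2).
\]
These are the coordinates obtained by normalizing $y_1=-1$ instead of $y_0=-1$. The construction of $\rho$ is symmetric in the labels $0,\dots,m$. After this change of variables and conjugation by a power of $x_1$, the algebra $\cJ'$ therefore becomes the Jacobi algebra with parameters $s_0,s_2,\dots,s_m$.

\begin{theorem}\label{thm:image}
For all values of the parameters, $\cR=\cJ\cap\cJ'$.
\end{theorem}

\begin{proof}
By induction on the order, it suffices to show that the principal symbol $f$ of an element of $\cJ\cap\cJ'$ lies in $\cS_0$. The functions $l$, $x_il$, $h_il$, $g_i$ lie in $\cS_0$, as they are the symbols of $L$, $M_i$, $\frac12[L,M_i]$, $K_i-M_i$. Hence $f\in\cS_0[1/l]$, and $l$ is proportional to $(S_0,S_\infty)$. By symmetry, $f$ also lies in the localization of $\cS_0$ at $(S_1,S_\infty)$. So $f$ is an invariant regular function on the complement of
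\[
Z=\{(S_0,S_\infty)=(S_1,S_\infty)=0\}\subset\cV.
\]
Orthogonal null vectors are linearly dependent, so the strata in $Z$ have $z\geq1$ or $q\leq\nu-2$. If $n\geq2$, then \eqref{dim} shows that $Z$ has codimension at least two. As $\cV$ is Cohen--Macaulay, $f$ extends to $\cV$, and $f\in\cS_0$.

If $n=1$, put $x=x_1$ and $h=h_1$. The homogeneous elements of $\cS$ are $p(x)l^q$ and $p(x)hl^q$ with $p$ a polynomial. The corresponding generators for $\cJ'$ are $1/x$, $h/x$ and $-xl$. Membership in both algebras forces $\deg p\leq q$ in the first case and $\deg p\leq q-1$ in the second. Then $f$ is a polynomial in $l$, $xl$ and $hl$.
\end{proof}

\section{Uniqueness of the tridiagonalization}
We now prove the converse of Theorem \ref{thm:embed}. The parameters $s_i$ are fixed and arbitrary. We denote by $\cD$ the algebra of differential operators on $\Sigma$ with rational coefficients.

\subsection{Rank two and higher}
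Casimir elements $C_A$ and $C_B$ commute when $A$ and $B$ are nested or disjoint. In a realization of $\fR_n$ with $P_{ij}\mapsto\Omega_{ij}$, the images $T_i$ of the $P_{i\infty}$ therefore satisfy the infinitesimal braid relations
\begin{gather}
[T_i,\Omega_{jk}]=0,\qquad [T_i+T_j,\Omega_{ij}]=0,\label{B1}\\
[T_i,T_j+\Omega_{ij}]=0,\label{B2}
\end{gather}
for distinct indices. These relations alone turn out to be enough.

\begin{theorem}\label{thm:unique}
Let $n\geq2$. The solutions $T_1,\dots,T_m\in\cD$ of \eqref{B1} and \eqref{B2} are the following.
\begin{enumerate}
\item $T_i=M_i+t_i$ or $T_i=K_i-M_i+t_i$, where the $t_i$ are constants and $M_i$ is given by \eqref{M} with parameters independent of $i$.
\item $T_i=t_i(L)$ or $T_i=K_i+t_i(L)$, where the $t_i$ are polynomials.
\end{enumerate}
\end{theorem}

The solutions (2) are trivial in the sense that they commute with $L$. We first solve \eqref{B1}. At the level of symbols, this is a problem on frame functions, and we adapt Gleason's argument with spherical harmonics \cite{G}.

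\begin{lemma}\label{lem:frame}
Let $n\geq2$. The solutions of \eqref{B1} in $\cD$ are
\begin{equation}\label{form}
T_i=V_i+t_i(L),\qquad V_i=X_i\,p_1(L)+H_i\,p_2(L)+G_i\,p_3(L),
\end{equation}
where $p_1,p_2,p_3,t_1,\dots,t_m$ are polynomials.
\end{lemma}

\begin{proof}
The operator $\Omega_{jk}$ commutes with $r$, with the $i$th copy of $\slt$, and with the sum of the $j$th and $k$th copies. By \eqref{real}, the operators \eqref{form} are solutions. Conversely, let $d$ be the largest order of the $T_i$ and let $f_i$ be their symbols of order $d$. By induction on $d$, it suffices to show that the $f_i$ are the symbols of a family \eqref{form}.

Let $Q\subset\C^m$ be the complex sphere $u\cdot u=1$, and write $T^*Q$ as the set of $(u,v)$ with $u\in Q$ and $u\cdot v=0$. We pull back the $f_i$ to $T^*Q$ by
\[
x_i=u_i^2,\qquad h_i=u_iv_i,\qquad g_i=v_i^2.
\]
This preserves Poisson brackets up to a constant factor. The symbol of $\Omega_{jk}$ becomes $-(u_jv_k-u_kv_j)^2$, and $u_jv_k-u_kv_j$ generates the rotations of the $(j,k)$ plane. So \eqref{B1} implies that $f_i$ is invariant under the stabilizer $SO_n$ of the basis vector $e_i$, and that $\sum_if_i$ is invariant under $SO_m$.

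The $f_i$ are polynomial in $v$, so their poles lie over hypersurfaces of $Q$. The stabilizer of $e_i$ is transitive on the generic level sets of $u_i$. Hence $u_i$ is constant on each polar hypersurface of $f_i$. Since $m\geq3$, two coordinates cannot both be constant on a hypersurface of $Q$, so the poles of different $f_i$ cannot cancel. But $\sum_if_i$ has no poles, because $SO_m$ is transitive on $Q$. All the $f_i$ are therefore regular.

Decompose $\C[T^*Q]$ into irreducible $SO_m$-modules. A summand with a nonzero $SO_n$-fixed vector is isomorphic to the space of spherical harmonics of some degree $q$. In it, the component of $f_i$ is a multiple $\lambda_iZ_i$ of the zonal harmonic with pole $e_i$. We normalize $Z_i(e_i)=1$. Then $Z_i(e_j)=\zeta_q$ for $j\neq i$, where
\[
\zeta_{2e+1}=0,\qquad \zeta_{2e}=(-1)^e\,\frac{(1/2)_e}{(n/2)_e}.
\]
If $q>0$, then $\sum_i\lambda_iZ_i=0$. Evaluation at $e_j$ gives $(1-\zeta_q)\lambda_j+\zeta_q\sum_i\lambda_i=0$. So the $\lambda_j$ are all equal, and they vanish unless $\zeta_q=-1/n$. Since $|\zeta_{2e}|$ is strictly decreasing for $n\geq2$, this leaves only $q=2$.

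It follows that $f_i=\Theta_{ii}+f_i^0$, where $f_i^0$ is invariant and $\Theta$ is an $SO_m$-equivariant polynomial map from $T^*Q$ to symmetric matrices. We now use the first fundamental theorem for the orthogonal group \cite{W}. It shows first that $f_i^0$ is a polynomial in $l=v\cdot v$. The $f_i$ are unchanged when one pair $(u_j,v_j)$ changes sign, so averaging with this reflection makes $\Theta$ equivariant under $O_m$ without changing its diagonal. The theorem then shows that $\Theta$ is a combination of $1$, $uu^t$, $uv^t+vu^t$ and $vv^t$ with coefficients in $\C[l]$. The diagonal entries of these matrices are $1$, $x_i$, $2h_i$ and $g_i$.
\end{proof}

If the $V_i$ in \eqref{form} are not zero, they have a common order $d$. Their principal symbols are
\begin{equation}\label{shapes}
\alpha x_i\ \ (d=0),\qquad \beta l^qh_i\ \ (d=2q+1),\qquad l^q(\alpha lx_i+\gamma g_i)\ \ (d=2q+2),
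\end{equation}
with constants $\alpha,\beta,\gamma$. The next lemma includes a parameter $\kappa$ for use in Section 6.

\begin{lemma}\label{lem:order}
Let $n\geq2$ and $\kappa\in\{0,1\}$. Suppose that a family \eqref{form} with $V_i\neq0$ satisfies $[T_i,T_j+\kappa\Omega_{ij}]=0$ for $i\neq j$.
\begin{enumerate}
\item If $\kappa=1$, then $d=2$ and $\alpha,\gamma\in\{0,1\}$. If $\kappa=0$, then $d\leq1$.
\item If moreover $[V_i,V_j+\kappa\Omega_{ij}]=0$ and $[L,V_i]\neq0$, then the $t_i$ are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis reads
\begin{equation}\label{split}
[V_i,V_j+\kappa\Omega_{ij}]=[t_j(L),V_i]-[t_i(L),V_j].
\end{equation}
The right-hand side is zero if $t_i$ and $t_j$ are constant or if $[L,V_i]=0$. We claim that otherwise it is nonzero, with a principal symbol that does not vanish identically on $x_ix_j=0$.

By \eqref{adL}, the $[L,V_i]$ have the same form as the $V_i$, so their principal symbols $w_i$ are of type \eqref{shapes}. If $e\geq1$ is the larger of the degrees of $t_i$ and $t_j$, the leading symbol of the right-hand side is $l^{e-1}(\lambda w_i-\lambda'w_j)$ with $(\lambda,\lambda')\neq(0,0)$. Suppose that $\lambda\neq0$, the other case being symmetric. Take a third index $k$ and restrict to the line $x_i+x_k=1$ on which the other coordinates vanish. There $w_j=0$ and $l=x_i\eta_i^2/(1-x_i)$, so $l^{e-1}w_i$ is not identically zero. This proves the claim, and with it (2).

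We turn to the left-hand side of \eqref{split}. Let $\Delta=x_ix_j(\eta_j-\eta_i)$ and let $\omega$ be the symbol of $\Omega_{ij}$. From \eqref{Jrel}--\eqref{closed} one finds, for $i\neq j$,
\begin{equation}\label{brackets}
\begin{gathered}
\{x_i,\omega\}=-2\Delta,\qquad \{h_i,\omega\}=-\Delta(\eta_i+\eta_j),\qquad \{g_i,\omega\}=-2\Delta\eta_i\eta_j,\\
\{lx_i,lx_j\}=2\Delta l,\qquad \{lx_i,g_j\}=0,\qquad \{g_i,g_j\}=2\Delta\eta_i\eta_j,\\
\{l,x_i\}=2h_i,\qquad \{l,h_i\}=g_i-lx_i,\qquad \{l,g_i\}=-2lh_i.
\end{gathered}
\end{equation}
The left-hand side has order at most $\max(2d-1,d+1)$. Its symbol of that order is
\[
\begin{array}{ll}
-2\kappa\alpha\Delta, & d=0,\\[2pt]
-\kappa\beta\Delta(\eta_i+\eta_j), & d=1,\\[2pt]
2\Delta\big(\alpha(\alpha-\kappa)\,l+\gamma(\gamma-\kappa)\,\eta_i\eta_j\big), & d=2,\\[2pt]
q\beta^2l^{2q-1}\Delta\,(l+\eta_i\eta_j), & d=2q+1\geq3,\\[2pt]
2l^{2q}\Delta\big(\alpha((q+1)\alpha-q\gamma)\,l+\gamma((q+1)\gamma-q\alpha)\,\eta_i\eta_j\big), & d=2q+2\geq4.
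\end{array}
\]
Each of these expressions vanishes on $x_ix_j=0$. By the claim, the relevant one must be identically zero. For $n\geq2$ the functions $l$ and $\eta_i\eta_j$ are linearly independent. The fourth line would thus force $\beta=0$. The fifth would force $\alpha=\gamma=0$, since $(q+1)^2\neq q^2$. Hence $d\leq2$, and the first three lines give (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The substitution $T_i\to T_i'=K_i-T_i$ preserves the set of solutions. It preserves \eqref{B1} because $K_i=X_iL+2H_i+G_i$ is of the form \eqref{form}. Further, by \eqref{sums},
\[
T_j'+\Omega_{ij}=-2c_j-T_j-\sum_{k\neq i,j}\Omega_{jk}.
\]
The operator $T_i'$ commutes with these $\Omega_{jk}$, and $[T_i',T_j]=-[T_i+\Omega_{ij},T_j]=0$. So \eqref{B2} is preserved as well. Together with Theorem \ref{thm:embed}, this shows that all the listed families are solutions.

Conversely, a solution has the form \eqref{form}, and Lemma \ref{lem:order} applies. If $d=2$, the substitution replaces $(\alpha,\gamma)$ by $(1-\alpha,1-\gamma)$. We may therefore assume that either $V_i=0$, or $d=2$ and $(\alpha,\gamma)=(1,0)$. The first case gives the trivial solutions. In the second, $V_i$ is $X_iL$ plus a combination of $H_i$ and $X_i$, which is \eqref{M}. Then $[V_i,V_j+\Omega_{ij}]=0$ and $[L,V_i]\neq0$, so the $t_i$ are constant.
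\end{proof}

\begin{corollary}\label{cor:unique}
Let $n\geq2$ and let $\psi:\fR_n\to\cD$ be a homomorphism with $\psi(C_i)=c_i$ and $\psi(P_{ij})=\Omega_{ij}$. Suppose that the image of $\psi$ does not commute with $L$. Then, up to the exchange of the labels $0$ and $\infty$, one has $\psi=\pi\phi$ for some $\tau_1,\tau_2,\tau_3$.
\end{corollary}

\begin{proof}
The image contains $L$, so $\psi(C_0)$ and $\psi(C_\infty)$ commute with $L$. Hence the $T_i=\psi(P_{i\infty})$ form a nontrivial solution. As $\psi(P_{0i})=K_i-T_i$, we may assume that $T_i=M_i+t_i$. Write \eqref{Rrel} with $(a,b,c)=(k,j,\infty)$ for both $\psi$ and $\pi\phi$, and subtract:
\[
t_kM_j+t_jM_k+t_k(t_j+2c_j)=\big(t_j+2\psi(C_\infty)-2c_\infty\big)\Omega_{jk}.
\]
The commutator with $L$ gives $t_kh_j+t_jh_k=0$ on symbols. Since $m\geq3$, it follows that $t_j=t_k=0$, and then $\psi(C_\infty)=c_\infty$. Finally, $\psi(C_0)$ is fixed by the identity $\sum_iP_{i\infty}=C_0-C_\infty-C_{\{1,\dots,m\}}$.
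\end{proof}

\subsection{Rank one}
For $n=1$ the braid relations are too weak, and we use the Racah--Wilson relations themselves. They are normalized below as in $\fR_1$, with scalar central generators.

\begin{theorem}\label{thm:rankone}
Let $n=1$ and $A=-L$. Suppose that $B\in\cD$ satisfies
\begin{align*}
[A,[A,B]]&=2(AB+BA)+2A^2+\delta A+\epsilon_1,\\
[B,[B,A]]&=2(AB+BA)+2B^2+\delta B+\epsilon_2
\end{align*}
for some constants $\delta,\epsilon_1,\epsilon_2$. Then $B=M_i+\tau_0$ with $i=1$ or $2$, for some $\tau_0,\dots,\tau_3$.
\end{theorem}

\begin{proof}
Put $x_1=(1-\cos\theta)/2$, so that $l=p^2$ with $p$ conjugate to $\theta$. An element of $\cD$ of order $d$ has principal symbol $\mu(\theta)p^d$, where $\mu$ has the parity of $d$. Let $\Phi(T)=[L,[L,T]]+2(LT+TL)$. The symbol of order $d+2$ of $\Phi(T)$ is $4(\mu''+\mu)p^{d+2}$.

The first relation is $\Phi(B)=2L^2-\delta L+\epsilon_1$, so $B$ has order $d\geq2$. The leading symbols of the two relations are
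\[
\mu''+\mu=\tfrac12\delta_{d,2},\qquad d\mu\mu''-(d+1)\mu'^2=\mu^2-2\delta_{d,2}\,\mu.
\]
If $d>2$, they give $\mu^2+\mu'^2=0$. This is impossible, as $\mu$ is a nonzero multiple of $\cos\theta$ or of $\sin\theta$. Hence $d=2$ and $\mu=\frac12+a\cos\theta$, and the second equation gives $a=\pm\frac12$. So $B$ has the principal symbol of $X_iL$ for $i=1$ or $2$.

Now $\Phi(X_i)=2K_i\in\C[L]$, and $\Phi$ commutes with left and right multiplication by $L$. Thus $B-X_iL$ has order at most one and is mapped by $\Phi$ into $\C[L]$. Its symbol of order one satisfies $\mu''+\mu=0$ with $\mu$ odd, so it is a multiple of $h_i$. After subtracting a multiple of $H_i$, we are left with an even function for which $\mu''+\mu$ is constant. Such a function is affine in $x_i$.
\end{proof}

\section{Multivariate Wilson polynomials arising from tridiagonalization}
In this section we diagonalize a commuting family built from the $M_i$, and compute the overlaps of its eigenfunctions with the Jacobi polynomials. The cases $n=1$ and $n=2$ are those of \cite{K,GIVZ} and \cite{CPV}.

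For $k=1,\dots,n$, the operators
\[
A_k=\rho\big(C_{\{0,k+1,\dots,m\}}\big)=c_\infty+\sum_{i\leq k}(M_i+c_i)+\sum_{i<j\leq k}\Omega_{ij}
\]
commute with one another. Put
\[
r_k=x_1+\dots+x_k,\qquad z_k=r_k/r_{k+1},\qquad \sigma_k=s_1+\dots+s_k.
\]
Let $\lambda_0=s_\infty-\frac12$ and $\lambda_m=s_0-\frac12$, and let $\lambda_1,\dots,\lambda_n$ be spectral variables. For $\operatorname{Re}s_i>0$, define
\[
\Psi_\lambda=\prod_{k=1}^nz_k^{\lambda_0-\lambda_k-\sigma_k}\;{}_2F_1\Big(\genfrac{}{}{0pt}{}{s_{k+1}-\lambda_k+\lambda_{k+1},\ s_{k+1}-\lambda_k-\lambda_{k+1}}{2s_{k+1}};1-z_k\Big).
\]
The Jacobi polynomials of the simplex \cite{DX} are, for $\mathbf d\in\mathbb N^n$,
\[
J_{\mathbf d}=\prod_{k=1}^nr_{k+1}^{d_k}\;{}_2F_1\Big(\genfrac{}{}{0pt}{}{-d_k,\ d_k+2\mu_k+2s_{k+1}-1}{2\mu_k};z_k\Big),\qquad \mu_k=\sigma_k+\sum_{j<k}d_j.
\]
The Wilson polynomials are normalized by
\begin{multline*}
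W_d(-\lambda^2;a_1,a_2,a_3,a_4)=(a_1+a_2)_d(a_1+a_3)_d(a_1+a_4)_d\\
\times{}_4F_3\Big(\genfrac{}{}{0pt}{}{-d,\ d+a_1+a_2+a_3+a_4-1,\ a_1+\lambda,\ a_1-\lambda}{a_1+a_2,\ a_1+a_3,\ a_1+a_4};1\Big).
\end{multline*}
We write $\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b)$. In a list of parameters, $a\pm b$ stands for both values.

\begin{proposition}
One has $A_k\Psi_\lambda=(\lambda_k^2-\frac14)\Psi_\lambda$. If $\operatorname{Re}(\lambda_0+\sigma_k\pm\lambda_k)>0$ for $k=1,\dots,n$, then the integral over the simplex is
\begin{multline*}
\int\Psi_\lambda\,J_{\mathbf d}\prod_{i=1}^mx_i^{2s_i-1}\,dx_1\cdots dx_n\\
=\frac{\Gamma(\lambda_0+s_1\pm\lambda_1)}{\Gamma(\lambda_0+s+|\mathbf d|\pm\lambda_m)}\prod_{k=1}^n\frac{\Gamma(2s_{k+1})}{(2\mu_k)_{d_k}}\,W_{d_k}(-\lambda_k^2;\mu_k\pm\lambda_0,s_{k+1}\pm\lambda_{k+1}).
\end{multline*}
\end{proposition}

\begin{proof}
Let $A$ be a set of labels and $u=\sum_{a\in A}y_a$. Let $\chi$ be a function of these variables with $\sum_AF_a\chi=0$ and $\sum_AD_a\chi=\varsigma\chi$. On the functions $\varphi(u)\chi$, the diagonal $\slt$ of $A$ acts through $\varphi$ by \eqref{BG} with parameter $\varsigma$. So $C_A=\varsigma(\varsigma-1)$ on them, even if $\varphi$ also depends on variables outside $A$. For a new label $b$, the function
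\[
(-u)^e\,{}_2F_1(-e,1-2\varsigma-e;2s_b;-y_b/u)\,\chi
\]
has the same two properties for $A\cup\{b\}$, with $\varsigma$ replaced by $\varsigma+s_b+e$. This is seen by comparing coefficients in the series.

Start from $A=\{0\}$ and $\chi=1$. Adjoin $b=k+1$ for $k=n,\dots,1$, with exponents $e_k=\lambda_k-\lambda_{k+1}-s_{k+1}$. Finally multiply by $(-u)^{e_0}$, where $e_0=\lambda_0-\lambda_1-s_1$, to reach the degree required by $\rho$. On $\Sigma$, the successive values of $-u$ are $r_m,\dots,r_1$, and the product is $\Psi_\lambda$. This proves the eigenvalue equations.

In the variables $z_k$, the measure is $\prod_kz_k^{2\sigma_k-1}(1-z_k)^{2s_{k+1}-1}dz_k$, and $\prod_kr_{k+1}^{d_k}=\prod_kz_k^{\mu_k-\sigma_k}$. The integral thus factorizes. In the $k$th factor, expand the terminating series and use
\[
\int_0^1z^{\varrho-1}(1-z)^{c-1}{}_2F_1(a,b;c;1-z)\,dz=\frac{\Gamma(c)\Gamma(\varrho)\Gamma(\varrho+c-a-b)}{\Gamma(\varrho+c-a)\Gamma(\varrho+c-b)},
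\]
with $\varrho\in\lambda_0+\mu_k-\lambda_k+\mathbb N$. Since $\mu_{k+1}=\mu_k+s_{k+1}+d_k$, the result is the $k$th factor of the stated product multiplied by
\[
\Gamma(\lambda_0+\mu_k\pm\lambda_k)\big/\Gamma(\lambda_0+\mu_{k+1}\pm\lambda_{k+1}).
\]
These ratios telescope.
\end{proof}

The product of the $W_{d_k}$ is Tratnik's Wilson polynomial in $n$ variables \cite{T}. All of its $n+3$ parameters are present, namely $s_1\pm\lambda_0$, $s_2,\dots,s_n$ and $s_m\pm\lambda_m$.

\begin{remark}
When $s_\infty-s_0-s$ is a non-negative integer, $\rho$ acts on the homogeneous polynomials of that degree modulo $y_0+r$. So $\cR$ preserves the polynomials on $\Sigma$ of at most that degree. This is the finite-dimensional reduction of \cite{GIVZ} in rank $n$; compare \cite{DIV}.
\end{remark}

\section{Degenerate case. The Hahn algebra}
Suppose now that $\tau_1+\tau_2=0$ and $\tau_2\neq0$. Up to a factor, the tridiagonalized operators are $H_i+NX_i$ for some $N\in\C$. By \eqref{conj}, they give the action of the $D_i$ on the functions $r^N\widehat f$. The $D_i$ and $P_{ij}$ generate the analogue in rank $n$ of the Hahn algebra, which is thus realized in $\cJ$. This case is rigid too.

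\begin{proposition}
Let $n\geq2$. If $T_1,\dots,T_m\in\cD$ commute with one another and satisfy \eqref{B1}, then either every $T_i$ is a polynomial in $L$, or $T_i=\beta H_i+\alpha X_i+t_i$ with constants $\alpha,\beta,t_i$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:frame}, and then Lemma \ref{lem:order} with $\kappa=0$. If $V_i\neq0$, then $V_i=\beta H_i+\alpha X_i$. These operators commute with one another and not with $L$, so the $t_i$ are constant.
\end{proof}

One may ask whether every embedding of $\cR$ in $\cJ$ is a tridiagonalization, up to automorphisms of $\cJ$ and permutations of the labels. The degenerate case shows that this is false already in rank one. The hypothesis on the Jacobi operators in Section 4 therefore cannot simply be dropped.

\begin{proposition}\label{prop:exotic}
For all $n$ and all parameters, there are embeddings $\cR\to\cJ$ that send $\Omega_{12}$ to operators of arbitrarily large order. For $n=1$, every automorphism of $\cJ$ preserves the order.
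\end{proposition}

\begin{proof}
Let $N=s_\infty-s_0$, and let $\cH$ be the algebra generated by the $D_i$ and the $E_iF_j$ acting on the functions $r^N\widehat f$. By \eqref{conj}, $\cH\subset\cJ$. Since $P_{0i}$ acts as $2s_0D_i+\sum_jE_jF_i$, we also have $\cR\subset\cH$.

The derivations $\ad E_1$ and $\ad F_2$ of $U(\slt)^{\otimes m}$ are locally nilpotent, and $E_1$ commutes with $F_2$. So $\ad\big((E_1F_2)^q\big)$ is locally nilpotent for every $q\geq1$, and $\exp\big(t\ad((E_1F_2)^q)\big)$ is an automorphism of $\cH$. The image of $\Omega_{12}$ is a polynomial in $t$. By \eqref{brackets}, its linear coefficient has the nonzero symbol
\[
2q\,(x_1g_2)^{q-1}\Delta\,\eta_2(h_1-h_2)
\]
of order $2q+1$. For generic $t$, the image therefore has order at least $2q+1$.

Now let $n=1$, and suppose that an element of $\cJ$ of positive order is locally ad-nilpotent. If $f$ is its principal symbol, then $\{f,\cdot\}$ is a locally nilpotent derivation of the domain $\cS$. The kernel of such a derivation contains every factor of each of its nonzero elements. As $h_1^2=x_1x_2l$, the function $l$ divides $f^2$. Hence $\{f,l\}=0$, and $f$ is a multiple of a power of $l$. But $\{l,\{l,x_1\}\}=2l(1-2x_1)$, so $\{f,\cdot\}$ is not nilpotent on $x_1$, a contradiction. The locally ad-nilpotent elements of $\cJ$ thus form the subalgebra $\C[X_1]$. Every automorphism preserves this subalgebra, and hence the order, which is defined by iterated commutators with it.
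\end{proof}

\section{Conclusion}
A single formula, applied to each coordinate of the simplex, embeds the Racah--Wilson algebra in the Jacobi algebra in every rank. We have determined the kernel and the image of this map for all values of the parameters. We have also shown that, once the Jacobi operators are prescribed, it is the only nontrivial possibility up to the exchange of two labels.

We have not classified the embeddings in which the Jacobi operators are not prescribed, and Proposition \ref{prop:exotic} shows that there are many. The $q$-deformation, in which the Askey--Wilson algebras of higher rank should appear, and its limit $q\to-1$ also remain to be examined.

\end{document}
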